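\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Fano hosts of double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived category of every smooth double EPW sextic embeds into the derived category of a smooth Fano variety. This settles Bondal's Fano visitor problem for this locally complete family of hyperk\"ahler fourfolds.
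\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$ and $D^b(X)$ its bounded derived category of coherent sheaves. A \emph{Fano host} of $X$ is a smooth projective variety $F$ with $-K_F$ ample for which there is a fully faithful exact functor
\[
 D^b(X)\longrightarrow D^b(F).
\]
If a Fano host exists, $X$ is called a \emph{Fano visitor}. In 2011 A.~Bondal asked whether every smooth projective variety is a Fano visitor (see \cite[Question 1.1]{KL}). Y.-H.~Kiem, I.-K.~Kim, H.~Lee and K.-S.~Lee proved in \cite{KKLL} that complete intersections are Fano visitors. Curves were treated by M.~S.~Narasimhan \cite{Na} and by A.~Fonarev and A.~Kuznetsov \cite{FK}, general Enriques surfaces by Kuznetsov \cite{Ku}, and symmetric powers and Jacobians of curves by K.-S.~Lee and H.-B.~Moon \cite{LM}.

For hyperk\"ahler manifolds the following results are known. A.~Aravena proved in \cite{Ar} that K3 surfaces of Picard number one and genus $g\not\equiv 3 \pmod 4$ are Fano visitors. Kiem and Lee observed in \cite{KL} that if a K3 surface is a Fano visitor, then its Hilbert schemes of points have hosts which are Fano orbifolds. The result closest to ours is due to P.~Belmans, L.~Fu and T.~Raedschelders \cite{BFR}: the variety of lines on a smooth cubic fourfold has the Hilbert square of the cubic as a Fano host. Their proof rests on a flip which comes from the third intersection point of a line with the cubic.

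The varieties of lines on cubics form a $20$-dimensional locally complete family of polarized hyperk\"ahler fourfolds. K.~O'Grady discovered in \cite{OG1} another such family. It consists of double covers of the singular sextic hypersurfaces in $\PP^5$ found by D.~Eisenbud, S.~Popescu and C.~Walter \cite{EPW}. As far as we know, Bondal's question was open even for the general member of this family.

In this paper we show that \emph{every smooth double EPW sextic has a Fano host of dimension $89$} (Theorem \ref{main}). No genericity assumption is made. The same construction applies to the double EPW surfaces (Example \ref{surface}).

We first replace the fourfold by a variety of isotropic subspaces for a family of quadratic forms over a $\PP^1$-bundle on $\Gr(4,5)$. Here we use the passage from Lagrangian subspaces to quadratic forms due to A.~Iliev and L.~Manivel \cite{IM} and to O.~Debarre and Kuznetsov \cite{DK1}, \cite{DK2}. Next we enlarge the ambient space in order to make the anticanonical class more positive, an idea used for projective spaces in \cite{KKLL}. In our case $\Gr(4,5)$ is replaced by $\Gr(4,5+n)$, and the index grows by $n$. We recover the original category by the Quot formula of Q.~Jiang \cite{Ji} and Y.~Toda \cite{To}, which lowers the coefficient of the Pl\"ucker class by only $4$, whatever $n$ is. The smoothness of the resulting variety requires transversality over all the Grassmannians $\Gr(j,5)$ with $j\leq 4$. We show that for a suitable presentation this follows from the smoothness of the double EPW sextic (Proposition \ref{regular}).

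Our argument depends on the description of these fourfolds by tensors. It does not answer Bondal's question for arbitrary hyperk\"ahler manifolds, and we do not know the smallest dimension of a Fano host of a double EPW sextic.

\section{Definition of double EPW sextic}

We work over $\CC$. Grassmannians and projective bundles parametrize subspaces, and line bundles are often written additively. We identify a symmetric bilinear form $q$ with the quadratic form $w\mapsto q(w,w)$. A section of a vector bundle on a smooth variety is \emph{transversal} if its derivative is surjective at each of its zeros. Equivalently, its zero scheme is empty or smooth of the expected codimension.

Let $V_6$ be a vector space of dimension $6$. The wedge product is a symplectic form on $\bigwedge^3V_6$ with values in $\bigwedge^6V_6$. To a subspace $U\subset V_6$ of dimension $3$ or $5$ we attach the Lagrangian subspace
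\[
 T_U:=\begin{cases}
  \bigwedge^2U\wedge V_6 & \text{if $\dim U=3$,}\\
  \bigwedge^3U & \text{if $\dim U=5$.}
 \end{cases}
\]

\begin{definition}
For a Lagrangian subspace $A\subset\bigwedge^3V_6$ we put
\[
 Y_A^{\geq k}:=\{U\in\Gr(5,V_6)\mid \dim(A\cap T_U)\geq k\},
 \qquad Y_A:=Y_A^{\geq 1},
\]
with the reduced structure. We call $A$ \emph{admissible} if it contains no nonzero decomposable trivector and $Y_A^{\geq 3}=\emptyset$.
\end{definition}

Thus $Y_A\subset\PP(V_6^{\vee})$ is what O'Grady calls the EPW sextic of $A^{\perp}\subset\bigwedge^3V_6^{\vee}$. We use the dual space only to simplify formulas.

\begin{theorem}[O'Grady \cite{OG1}, \cite{OG2}]\label{ogrady}
Let $A$ be admissible. Then $Y_A$ is an integral sextic hypersurface whose singular locus is $Y_A^{\geq 2}$, a nonempty smooth surface. There is a finite double cover $X_A\rightarrow Y_A$, \'etale over $Y_A\setminus Y_A^{\geq 2}$, such that $X_A$ is a smooth projective hyperk\"ahler fourfold. In particular $X_A$ is simply connected.
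\end{theorem}

The \emph{smooth double EPW sextics} are the varieties $X_A$ with $A$ admissible. We fix an admissible $A$ from now on.

An endomorphism $f$ of $V_6$ acts on the exterior algebra as a derivation. It defines a quadratic form
\[
 \delta_f(\alpha):=\alpha\wedge f(\alpha)
\]
on $\bigwedge^3V_6$. If $f(U)\subset U$, then $f(T_U)\subset T_U$ and $\delta_f$ vanishes on $T_U$. So $\delta_f|_{T_U}$ depends only on the class of $f$ in $\Hom(U,V_6/U)$, the tangent space of the Grassmannian at $U$.

The next two statements are known in substance, from O'Grady's work for $\dim U=5$ and from \cite{IKKR} for $\dim U=3$. We give proofs of the versions that we need.

\begin{lemma}\label{matrix}
Let $M_1,\ldots,M_s$, where $1\leq s\leq 3$, be linearly independent $3\times 3$ matrices whose adjugates satisfy $\sum_i\adj(M_i)=0$. Then their span $P$ contains a matrix of rank one.
\end{lemma}

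\begin{proof}
Suppose first that all elements of $P$ are singular. We may assume that every $M_i$ has rank $2$. Then $\adj(M_i)=v_i\otimes w_i$, where $v_i$ spans the kernel of $M_i$ and $w_i$ spans the kernel of its transpose. In particular $s\geq 2$. If $s=2$, then $M_1$ and $M_2$ have the same kernel and the same image. So $P$ is a pencil of $2\times 2$ matrices and contains one of rank one. If $s=3$, the relation forces all the $v_i$ or all the $w_i$ to be proportional. Then $\PP(P)$ is a plane in the space $\PP^5$ of $3\times 2$ or $2\times 3$ matrices, and it meets the threefold of matrices of rank one.

Now suppose that $P$ contains an invertible matrix. Give $P$ the symmetric form for which the $M_i$ are orthonormal. Since $\adj$ is quadratic, every orthonormal basis satisfies the same relation. So we may take $M_1$ invertible, and after multiplying by $M_1^{-1}$ we may assume $M_1=I$. Then $s\neq 1$. Also $s\neq 2$, because $\adj(M_2)=-I$ would make $M_2$ a scalar matrix. Write $B=M_2$ and $C=M_3$, so that
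\[
 \adj(B)+\adj(C)=-I.
\]
Multiplying by $B$ on one side and by $C$ on the other, we get
\[
 BC=CB=-\det(B)C-\det(C)B\in P.
\]
The same formula for the pair $(B+C)/\sqrt2$, $(B-C)/\sqrt2$ gives $B^2-C^2\in P$. By the Cayley--Hamilton theorem, $\adj(B)-B^2$ and $\adj(C)-C^2$ lie in $P$, so $B^2+C^2\in P$. Therefore $P$ is a commutative subalgebra of dimension $3$. It contains either an idempotent $E\neq 0,I$ or a nonzero element of square zero. In the first case $E$ or $I-E$ has rank one. In the second case that element has rank one.
\end{proof}

\begin{proposition}\label{surjective}
Assume either that $\dim U=5$, or that $\dim U=3$ and $\dim(A\cap T_U)\leq 3$. Then every quadratic form on $A\cap T_U$ is the restriction of some $\delta_f$.
\end{proposition}

\begin{proof}
Otherwise some nonzero element of $\Sym^2(A\cap T_U)$ is annihilated by all $\delta_f$. Diagonalizing it, we obtain linearly independent $\alpha_1,\ldots,\alpha_s\in A\cap T_U$, with $s\geq 1$, such that $\sum_i\delta_f(\alpha_i)=0$ for all $f$. We will find a nonzero decomposable vector in their span, which contradicts admissibility.

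Let $\dim U=5$. Then $s\leq 2$. Identify $\bigwedge^3U$ with $\bigwedge^2U^{\vee}$ by a volume form, and let $\eta_i$ correspond to $\alpha_i$. The forms $\delta_f$ are the Pl\"ucker quadrics, that is, the linear combinations of the components of $\eta\mapsto\eta\wedge\eta$. So $\sum_i\eta_i\wedge\eta_i=0$. If $\eta_1\wedge\eta_1=0$, then $\eta_1$ is decomposable. If not, then $s=2$ and $\eta_2\wedge\eta_2=-\eta_1\wedge\eta_1\neq 0$. Hence $\eta_1$ and $\eta_2$ lie in the exterior square of the same $4$-dimensional space, and the pencil they span meets the quadric of decomposable vectors.

Let $\dim U=3$. For $\alpha\in T_U$ let $M(\alpha)$ be its class in
\[
 T_U/{\textstyle\bigwedge^3U}={\textstyle\bigwedge^2U}\otimes V_6/U,
\]
viewed as a $3\times 3$ matrix. Choose a complement of $U$, and represent a tangent vector by an $f$ which maps $U$ into this complement and kills the complement. Counting degrees in the complement shows that $\delta_f(\alpha)$ depends only on $M(\alpha)$. By equivariance under $SL(U)\times SL(V_6/U)$, the forms $\delta_f$ are either all zero or make up the $9$-dimensional span of the $2\times2$ minors of $M(\alpha)$. They are not all zero: in bases $u_i$ of $U$ and $v_i$ of the complement, take
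\[
 \alpha=u_2\wedge u_3\wedge v_1+u_3\wedge u_1\wedge v_2
\]
and let $f$ send $u_3$ to $v_3$ and the other basis vectors to zero. Thus $\sum_i\adj M(\alpha_i)=0$.

If $M(\alpha)$ has rank at most one, then $\alpha=u\wedge u'\wedge v$ with $u,u'\in U$ and $v\in V_6$. So we are done if the $M(\alpha_i)$ are linearly dependent, and otherwise Lemma \ref{matrix} applies.
\end{proof}

\begin{proposition}\label{hyperplane}
A general hyperplane $V_5\subset V_6$ has the following properties.
\begin{enumerate}
\item $A\cap\bigwedge^3V_5=0$.
\item For every $U\in\Gr(3,V_5)$, the spaces $\Hom(U,V_5/U)$ and $\Hom(U,V_6/U)$ have the same image under $f\mapsto\delta_f|_{A\cap T_U}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (1) says that $V_5\notin Y_A$. For (2), partition $\Gr(3,V_6)$ into finitely many smooth locally closed subvarieties $\Sigma$ on which $\dim(A\cap T_U)$ is constant. The spaces $A\cap T_U$ form a vector bundle on each $\Sigma$.

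Let $f$ be tangent to $\Sigma$ at $U$ and let $\alpha\in A\cap T_U$. Over $\CC[s]/(s^2)$ the vector $\alpha$ extends to a vector $\alpha+s\alpha'$ of $(1+sf)T_U$ with $\alpha'\in A$. Then $\alpha'-f(\alpha)\in T_U$. As $T_U$ and $A$ are isotropic, we have $\delta_f(\alpha)=\alpha\wedge\alpha'=0$. So the tangent space of $\Sigma$ is in the kernel of the map in (2).

By Kleiman's theorem \cite{Kl}, a general translate of $\Gr(3,V_5)$ meets every $\Sigma$ transversally. For such a $V_5$, the space $\Hom(U,V_6/U)$ is the sum of $\Hom(U,V_5/U)$ and the tangent space of the piece $\Sigma$ through $U$. This proves (2).
\end{proof}

\section{Quadratic forms and regularity}

Let $B$ be a smooth variety, $\cV$ a vector bundle on $B$, and $Q$ a quadratic form on $\cV$ with values in a line bundle $L$. Take $b\in B$ and a subspace $N\subset\ker Q_b$. We extend vectors $w,w'\in N$ to local sections of $\cV$ and differentiate $Q(w,w')$ at $b$. The result does not depend on the extensions, so we get a linear map
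\[
 dQ:T_bB\longrightarrow\Sym^2N^{\vee}\otimes L_b.
\]

\begin{definition}
The subspace $N\subset\ker Q_b$ is \emph{regular} if this map is surjective.
\end{definition}

A subspace of a regular subspace is regular. We write $\Pi$ both for the tautological subbundle on $\Gr(l,\cV)$ and for its fibres.

\begin{lemma}\label{isotropic}
The section $Q|_{\Pi}$ of $\Sym^2\Pi^{\vee}\otimes L$ on $\Gr(l,\cV)$ has surjective derivative at a zero $(b,\Pi)$ if and only if $N=\Pi\cap\ker Q_b$ is regular.
\end{lemma}

\begin{proof}
Trivialize $L$ near $b$. The derivative along the fibre sends $g\in\Hom(\Pi,\cV_b/\Pi)$ to the form $Q(gw,w')+Q(w,gw')$. The map $\cV_b/\Pi\rightarrow\Pi^{\vee}$ given by $Q$ has the annihilator of $N$ as its image. Hence the derivative along the fibre has image $\ker(\Sym^2\Pi^{\vee}\rightarrow\Sym^2N^{\vee})$. The map induced from $T_bB$ to the quotient $\Sym^2N^{\vee}$ is $dQ$.
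\end{proof}

Fix $V_5$ as in Proposition \ref{hyperplane}, a vector $e\in V_6\setminus V_5$ and a generator $\vol$ of $\bigwedge^5V_5$. Since $A\cap\bigwedge^3V_5=0$, there is a linear map $\beta:\bigwedge^2V_5\rightarrow\bigwedge^3V_5$ such that $A$ consists of the vectors
\[
 \alpha(w):=\beta(w)+e\wedge w,\qquad w\in{\textstyle\bigwedge^2V_5}.
\]
Define a bilinear form $q$ on $\bigwedge^2V_5$ by
\[
 q(w,w')\,\vol=\beta(w)\wedge w'.
\]
It is symmetric because $A$ is isotropic. For $v\in V_5$ we also define $p_v$ by $p_v(w,w')\,\vol=v\wedge w\wedge w'$.

Let $U\in\Gr(3,V_5)$. Then $T_U=(\bigwedge^2U\wedge V_5)\oplus(e\wedge\bigwedge^2U)$, and $\bigwedge^2U\wedge V_5$ is the annihilator of $\bigwedge^2U$ in $\bigwedge^3V_5$. So $w\mapsto\alpha(w)$ gives an isomorphism
\begin{equation}\label{ker3}
 \ker\bigl(q|_{\wedge^2U}\bigr)\stackrel{\sim}{\longrightarrow}A\cap T_U.
\end{equation}

A hyperplane $U\neq V_5$ of $V_6$ can be written as $U=S\oplus\CC(e+v)$, where $S=U\cap V_5$ and $v\in V_5$ is unique modulo $S$. Then $T_U=\bigwedge^3S\oplus((e+v)\wedge\bigwedge^2S)$. So $\alpha(w)\in T_U$ if and only if $w\in\bigwedge^2S$ and $\beta(w)-v\wedge w\in\bigwedge^3S$. Since $\bigwedge^3S$ is the annihilator of $\bigwedge^2S$, we get an isomorphism
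\begin{equation}\label{ker5}
 \ker\bigl((q-p_v)|_{\wedge^2S}\bigr)\stackrel{\sim}{\longrightarrow}A\cap T_U.
\end{equation}

For any $4$-dimensional space $S$, let $\Pf$ be the nondegenerate form $(w,w')\mapsto w\wedge w'$ on $\bigwedge^2S$, with values in $\det S$. In the situation above, $-p_v|_{\wedge^2S}=\tau\Pf$ for a unique $\tau\in\det S^{\vee}$, and $v\mapsto\tau$ identifies $V_5/S$ with $\det S^{\vee}$. Thus the $\PP^1$-bundle
\[
 B:=\PP(\cO\oplus\det S^{\vee})\longrightarrow\Gr(4,V_5)
\]
is $\PP(V_6/S)$, the blow-up of $\Gr(5,V_6)$ at the point $V_5$. In fibre coordinates $[u:t]$ the exceptional divisor is $\{u=0\}$. Its complement $B^{\circ}$ is the space of pairs $(S,\tau)$, where $\tau=t/u$.

\begin{proposition}\label{regular}
The kernel of each of the following quadratic forms is regular at every point.
\begin{enumerate}
\item The form $q|_{\wedge^2U}$ on $\Gr(j,V_5)$, for $0\leq j\leq 3$.
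\item The form $q|_{\wedge^2S}+\tau\Pf$ on $B^{\circ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the derivative at a kernel vector $w$ in the direction of $f\in\End(V_5)$ is $2q(w,f(w))$. There is nothing to prove for $j\leq 1$.

Let $j=2$, and suppose that the kernel is not regular. Then it is spanned by a generator $w$ of $\bigwedge^2U$, and $q(w,f(w))=0$ for all $f$. The vectors $f(w)$ span $U\wedge V_5$. Hence $\beta(w)\wedge x=0$ for all $x\in U$, so $\beta(w)=v\wedge w$ for some $v\in V_5$. Then $\alpha(w)=(e+v)\wedge w$ is a nonzero decomposable vector of $A$, a contradiction.

For the other cases, extend $f\in\End(V_5)$ to $V_6$ by $f(e)=0$, and take $w$ with $q(w,w)=0$. Applying $f$ to $w\wedge\beta(w)=0$ gives $w\wedge f(\beta(w))=-\beta(w)\wedge f(w)$. Therefore
\begin{equation}\label{derivative}
\begin{split}
 \delta_f(\alpha(w))
 &=-e\wedge\beta(w)\wedge f(w)+e\wedge w\wedge f(\beta(w))\\
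 &=-2q(w,f(w))\,e\wedge\vol.
\end{split}
\end{equation}

Let $j=3$. By \eqref{ker3} we have $\dim(A\cap T_U)\leq 3$. By \eqref{derivative}, the derivative on the kernel is a nonzero constant multiple of the map $f\mapsto\delta_f|_{A\cap T_U}$ on $\Hom(U,V_5/U)$. This is surjective by Propositions \ref{surjective} and \ref{hyperplane}.

Finally we prove (2). Replacing $e$ by $e+v$ replaces $q$ by $q-p_v$, and this changes our family of forms only by a translation of $\tau$. So we may assume that $\tau=0$ at the given point, which then corresponds to $U=S\oplus\CC e$. The tangent space $\Hom(U,V_6/U)$ is spanned by the classes of two kinds of endomorphisms. The first kind consists of the $f\in\End(V_5)$ above. They move $S$ and keep $\tau=0$, and the derivative at a kernel vector $w$ is $2q(w,f(w))$. The second kind consists of the maps $f_v$ with $f_v(e)=v\in V_5$ and $f_v(V_5)=0$. They fix $S$, the derivative is $-p_v(w,w)$, and
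\[
 \delta_{f_v}(\alpha(w))=e\wedge w\wedge v\wedge w=p_v(w,w)\,e\wedge\vol.
\]
In both cases $\delta$ equals the derivative multiplied by $-e\wedge\vol$. So (2) follows from \eqref{ker5} and Proposition \ref{surjective}.
\end{proof}

Let $\epsilon\in\{0,1\}$. The main theorem uses $\epsilon=1$, and the case $\epsilon=0$ is used in Example \ref{surface}. Let $q^{\epsilon}$ be the orthogonal sum of $q$ and the standard nondegenerate form on $\CC^{\epsilon}$. Put
\[
 \cV:={\textstyle\bigwedge^2S}\oplus\cO^{\oplus\epsilon},
\]
and extend $\Pf$ by zero on the second summand. On $B$ we have the quadratic form
\[
 Q:=u\,q^{\epsilon}|_{\cV}+t\,\Pf
\]
with values in the dual $L$ of the tautological line bundle. We denote by $W^{\epsilon}\subset\Gr(4,\cV)$ the zero scheme of $Q|_{\Pi}$, where the Grassmann bundle is taken over $B$.

\begin{proposition}\label{fibration}
The section defining $W^{\epsilon}$ is transversal. There is a connected component $W_A$ of $W^1$ with a surjective morphism $W_A\rightarrow X_A$ whose general fibre is $\PP^3$. Consequently there is a fully faithful exact functor $D^b(X_A)\rightarrow D^b(W^1)$.
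\end{proposition}

\begin{proof}
On $B^{\circ}$ the kernel of $Q$ is regular by Proposition \ref{regular} (2). Along $u=0$ the kernel is $\CC^{\epsilon}$. It is regular because, for $\epsilon=1$, the restriction of $Q$ to $\cO$ is $u$. So the section is transversal by Lemma \ref{isotropic}. In particular $W^1$ is smooth of pure dimension $5+12-10=7$.

A quadratic form in $7$ variables has a $4$-dimensional isotropic subspace exactly when it is degenerate. By \eqref{ker5}, the image of $W^1$ in $B$ is the union of $Y_A$ and the exceptional divisor. These are disjoint since $V_5\notin Y_A$. Let $W_A$ be the part of $W^1$ over $Y_A$.

On $Y_A^{\circ}:=Y_A\setminus Y_A^{\geq2}$ the corank is $1$. There an isotropic $4$-space contains the kernel, and corresponds to a maximal isotropic subspace of the nondegenerate quotient of rank $6$. As $W_A$ is reduced, it is smooth over $Y_A^{\circ}$, and each fibre is a disjoint union of two copies of $\PP^3$. On $Y_A^{\geq2}$ the corank is $2$. Again an isotropic $4$-space contains the kernel, and the reduced fibre is the variety of lines on a smooth quadric threefold, which is one copy of $\PP^3$.

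All fibres have dimension $3$, so every component of $W_A$ surjects onto $Y_A$. Since the fibres over the nonempty set $Y_A^{\geq 2}$ are connected, $W_A$ is connected. In the Stein factorization
\[
 W_A\stackrel{\pi}{\longrightarrow}X'\longrightarrow Y_A
\]
the variety $X'$ is therefore normal and integral, and it is an \'etale double cover over $Y_A^{\circ}$.

The preimage of $Y_A^{\circ}$ in $X_A$ has complement of codimension $2$, so it is simply connected by Theorem \ref{ogrady}. Hence $\pi_1(Y_A^{\circ})$ has order $2$, and $X'$ and $X_A$ are isomorphic over $Y_A^{\circ}$. Both are normalizations of $Y_A$ in the same function field, so $X'\cong X_A$.

For a surjective morphism $\pi$ of smooth projective varieties whose general fibre is connected and has no higher cohomology of the structure sheaf, we have $\mathbf{R}\pi_*\cO=\cO$ by \cite[Theorem 7.1]{Ko}. By the projection formula, $\mathbf{L}\pi^*:D^b(X_A)\rightarrow D^b(W_A)$ is fully faithful. The category $D^b(W_A)$ is a direct summand of $D^b(W^1)$.
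\end{proof}

\section{Existence of the Fano host}

\begin{theorem}\label{main}
For every smooth double EPW sextic $X_A$ there exist a smooth Fano variety $F$ of dimension $89$ and a fully faithful exact functor $D^b(X_A)\rightarrow D^b(F)$.
\end{theorem}

We begin with the consequence of the Quot formula that we need. The case $k=1$ goes back to D.~Orlov \cite[Proposition 2.10]{Or}.

\begin{lemma}\label{quot}
Let $Z$ be a smooth projective scheme, $E$ a vector bundle of rank $k$ on $Z$, and $\varphi:E\rightarrow\cO_Z^{\oplus n}$ a morphism with $n>k$. Let $Z_0\subset Z$ be the zero scheme of $\varphi$. Let $\widehat Z\subset Z\times\Gr(n-k,n)$ be the zero scheme of the composite
\[
 E\longrightarrow\cO^{\oplus n}\longrightarrow\mathcal R,
\]
where $\mathcal R$ is the universal quotient bundle of rank $k$. If $Z_0$ and $\widehat Z$ have the expected codimensions $nk$ and $k^2$, then there is a fully faithful exact functor $D^b(Z_0)\rightarrow D^b(\widehat Z)$.
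\end{lemma}

\begin{proof}
We may treat the components of $Z$ separately. Put $\mathcal G=\coker\varphi$ and $\mathcal H=\coker\varphi^{\vee}$. The derived Quot scheme $\mathbf{Quot}_d(\mathcal G)$ of locally free quotients of rank $d$ is defined inside the Grassmann bundle of rank $d$ quotients of the target of $\varphi$. It is the derived zero locus of the composite of $\varphi$ with the universal quotient map. The same definition applies to $\mathcal H$ and $\varphi^{\vee}$.

By \cite[Theorem 1.1]{To}, the category $D^b(\mathbf{Quot}_d(\mathcal G))$ has a semiorthogonal decomposition consisting of $\binom{n-k}{i}$ copies of $D^b(\mathbf{Quot}_{d-i}(\mathcal H))$ for $0\leq i\leq\min\{d,n-k\}$. Take $d=k$ and $i=0$. The two derived schemes in question are the derived zero loci of the sections defining $\widehat Z$ and $Z_0$. By the hypothesis on codimensions they coincide with $\widehat Z$ and $Z_0$.
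\end{proof}

Now we enlarge the base of our family of quadratic forms. For $n>4$ put
\[
 V:=V_5\oplus\CC^n,\qquad G:=\Gr(4,V).
\]
We keep the notation $S$, $\cV=\bigwedge^2S\oplus\cO^{\oplus\epsilon}$ and $\Pf$ on $G$. The stabilizer $\Gamma\subset GL(V)$ of $V_5$ has five orbits on $G$, namely
\[
 G_j:=\{S\in G\mid\dim(S\cap V_5)=j\},\qquad 0\leq j\leq 4.
\]
The closed orbit $G_4=\Gr(4,V_5)$ is the zero scheme of the projection $\varphi:S\rightarrow\cO^{\oplus n}$.

Let $\mathbf A$ be the affine space of quadratic forms $q_0$ on $\bigwedge^2V\oplus\CC^{\epsilon}$ whose restriction to $\bigwedge^2V_5\oplus\CC^{\epsilon}$ is $q^{\epsilon}$. Put
\[
 P_0:=\PP(\cO\oplus\det S^{\vee})\longrightarrow G,
 \qquad \mathcal Z:=\Gr(4,\cV)\times_GP_0.
\]
Each $q_0\in\mathbf A$ defines a section
\[
 \sigma_0:=(u\,q_0+t\,\Pf)|_{\Pi}
\]
of $\Sym^2\Pi^{\vee}\otimes L$ on $\mathcal Z$. Its zero scheme over $G_4$ is $W^{\epsilon}$.

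\begin{lemma}\label{strata}
For general $q_0\in\mathbf A$, the restriction of $\sigma_0$ to $\mathcal Z\times_GG_j$ is transversal for every $j$.
\end{lemma}

\begin{proof}
Along $u=0$ the kernel of the form is $\CC^{\epsilon}$. As in Proposition \ref{fibration}, differentiation in $u$ shows that it is regular, for every $q_0$. So only the open set $u\neq0$ has to be considered.

Let $B_j$ be the smooth variety of pairs $(S,\tau)$ with $S\in G_j$ and $\tau\in\det S^{\vee}$. Consider the universal form $\widetilde Q=q_0|_{\cV}+\tau\Pf$ on $\mathbf A\times B_j$. We claim that its kernel $N$ is regular at every point $(q_0,S,\tau)$. Put $U=S\cap V_5$ and
\[
 N_0:=N\cap\bigl({\textstyle\bigwedge^2V_5}\oplus\CC^{\epsilon}\bigr)
 =N\cap\bigl({\textstyle\bigwedge^2U}\oplus\CC^{\epsilon}\bigr).
\]
A quadratic form on $N$ which vanishes on $N_0$ extends to a form on $\bigwedge^2V\oplus\CC^{\epsilon}$ which vanishes on $\bigwedge^2V_5\oplus\CC^{\epsilon}$. So $d\widetilde Q$ maps the tangent space of $\mathbf A$ onto the kernel of $\Sym^2N^{\vee}\rightarrow\Sym^2N_0^{\vee}$. It remains to show that the tangent space of $B_j$ surjects onto $\Sym^2N_0^{\vee}$.

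The restriction of $\widetilde Q$ to $\bigwedge^2U\oplus\CC^{\epsilon}$ is the orthogonal sum of $(q+\tau\Pf)|_{\wedge^2U}$ and a nondegenerate form on $\CC^{\epsilon}$. Hence $N_0$ is contained in the kernel of $(q+\tau\Pf)|_{\wedge^2U}$. On $G_j$ the spaces $\bigwedge^2U$ form a subbundle of $\cV$, and we may compute the derivative on $N_0$ with local sections of this subbundle. For $j=4$ the required surjectivity is then Proposition \ref{regular} (2). For $j\leq3$ the form $\Pf$ vanishes on $\bigwedge^2U$. The restricted form is thus the pull-back of $q|_{\wedge^2U}$ under the smooth morphism $B_j\rightarrow\Gr(j,V_5)$, and Proposition \ref{regular} (1) applies. This proves the claim.

By Lemma \ref{isotropic}, the zero scheme of $\widetilde Q|_{\Pi}$ over $\mathbf A\times B_j$ is smooth of the expected codimension. Generic smoothness for its projection to $\mathbf A$ gives the assertion.
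\end{proof}

Fix $q_0$ as in Lemma \ref{strata}, and let $Z\subset\mathcal Z$ be the zero scheme of $\sigma_0$. Let
\[
 \widehat G\subset G\times\Gr(n-4,V/V_5)
\]
be the zero scheme of $S\rightarrow\mathcal R$. It parametrizes pairs $(S,M)$, where $M\subset V$ is a subspace of codimension $4$ containing $V_5+S$. It is a $\Gr(4,n+1)$-bundle over $\Gr(n-4,n)$, so it is smooth of dimension $8n-28$. Put $\widehat Z:=Z\times_G\widehat G$.

\begin{lemma}\label{first-step}
The pull-back of $\sigma_0$ to $\mathcal Z\times_G\widehat G$ is transversal, so $\widehat Z$ is smooth. There is a fully faithful exact functor $D^b(W^{\epsilon})\rightarrow D^b(\widehat Z)$.
\end{lemma}

\begin{proof}
The morphism $\widehat G\rightarrow G$ is $\Gamma$-equivariant. At a point over $G_j$, the image of its tangent map therefore contains the tangent space of $G_j$. Since $\mathcal Z\rightarrow G$ is smooth, the image of the tangent map of $\mathcal Z\times_G\widehat G\rightarrow\mathcal Z$ contains the tangent space of $\mathcal Z\times_GG_j$. So the first assertion follows from Lemma \ref{strata}.

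Lemma \ref{strata} also shows that $\sigma_0$ is transversal on $\mathcal Z$ and on $\mathcal Z\times_GG_4$. Thus $Z$ is smooth, and the zero scheme $W^{\epsilon}$ of $\varphi|_Z$ has codimension $4n$ in $Z$. The scheme $\widehat Z$ has codimension $16$ in $Z\times\Gr(n-4,n)$. Now apply Lemma \ref{quot} with $E=S$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}.}
We construct a host for $W^{\epsilon}$ for both values of $\epsilon$. It remains to enlarge the fibres of $P_0$. For $m\geq2$ put
\[
 P:=\PP(\cO^{\oplus(m+1)}\oplus\det S^{\vee})\longrightarrow G,
\]
with fibre coordinates $[u_0:\cdots:u_m:t]$. We write $L$ again for the dual of the tautological line bundle, and identify $P_0$ with $\{u_1=\cdots=u_m=0\}$. Choose general quadratic forms $q_1,\ldots,q_m$ on $\bigwedge^2V\oplus\CC^{\epsilon}$. On the smooth projective variety
\[
 \mathcal T:=\widehat G\times_G\Gr(4,\cV)\times_GP
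\]
consider the section
\[
 \sigma:=(u_0q_0+u_1q_1+\cdots+u_mq_m+t\,\Pf)|_{\Pi}
\]
of $\Sym^2\Pi^{\vee}\otimes L$, and let $T$ be its zero scheme.

The constant quadratic forms generate $\Sym^2\Pi^{\vee}$. So $\sigma$ is transversal on the open set $(u_1,\ldots,u_m)\neq0$, by generic smoothness. Its restriction to the smooth subvariety $u_1=\cdots=u_m=0$ is transversal by Lemma \ref{first-step}. Hence $\sigma$ is transversal everywhere. Thus $T$ is smooth, and $\widehat Z$ is the zero scheme of the transversal section $(u_1,\ldots,u_m)$ of $L^{\oplus m}$ on $T$. Define
\[
 F^{\epsilon}:=\Bigl\{(x,[\lambda])\in T\times\PP^{m-1}
 \Bigm|\sum_{i=1}^m\lambda_iu_i(x)=0\Bigr\}.
\]
This is a smooth divisor. Indeed the derivative in $\lambda$ is nonzero if $x\notin\widehat Z$, and $\sum\lambda_i\,du_i\neq0$ if $x\in\widehat Z$. Lemma \ref{first-step}, followed by Lemma \ref{quot} for $L^{-1}\rightarrow\cO_T^{\oplus m}$, gives fully faithful exact functors
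\begin{equation}\label{chain}
 D^b(W^{\epsilon})\longrightarrow D^b(\widehat Z)\longrightarrow D^b(F^{\epsilon}).
\end{equation}

Next we compute the canonical class. On $\mathcal T\times\PP^{m-1}$ put
\[
 a=\det S^{\vee},\quad b=\det\mathcal R,\quad \xi=\det\Pi^{\vee},\quad
 H=L+a,\quad h=\cO_{\PP^{m-1}}(1).
\]
The classes $a$ and $b$ together embed $\widehat G$. The bundle $\cV$ is a subbundle of a trivial bundle, so $\xi$ is globally generated and embeds the fibres of $\Gr(4,\cV)\rightarrow G$. The bundle $(\det S)^{\oplus(m+1)}\oplus\cO$ is also a subbundle of a trivial bundle, so $H$ is globally generated and embeds the fibres of $P\rightarrow G$. These five classes therefore embed $\mathcal T\times\PP^{m-1}$ in a product of projective spaces. Every combination of them with all coefficients positive is ample.

Since $\cV$ has rank $6+\epsilon$ and $\det\cV=-3a$, we have
\begin{align*}
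 -K_{\widehat G}&=(n+5)a+nb-(4a+4b),\\
 -K_{\Gr(4,\cV)/G}&=(6+\epsilon)\xi-12a,\\
 -K_{P/G}&=(m+2)L+a,\\
 \det(\Sym^2\Pi^{\vee}\otimes L)&=5\xi+10L.
\end{align*}
The divisor $F^{\epsilon}\subset T\times\PP^{m-1}$ has class $L+h$. By adjunction,
\begin{align*}
 -K_{F^{\epsilon}}
 &=(n-10)a+(n-4)b+(1+\epsilon)\xi+(m-9)L+(m-1)h\\
 &=(n-m-1)a+(n-4)b+(1+\epsilon)\xi+(m-9)H+(m-1)h.
\end{align*}
Take $m=10$ and $n=12$. Then
\[
 -K_{F^{\epsilon}}=a+8b+(1+\epsilon)\xi+H+9h
\]
is ample. So every connected component of $F^{\epsilon}$ is a smooth Fano variety of dimension
\[
 68+4(2+\epsilon)+11+9-10-1=85+4\epsilon.
\]

Let $\epsilon=1$. Proposition \ref{fibration} and \eqref{chain} give a fully faithful exact functor $\Phi:D^b(X_A)\rightarrow D^b(F^1)$. Choose a very ample line bundle $\cO(1)$ on $X_A$. Each object $\Phi(\cO(i))$ has endomorphism ring $\CC$, so it is supported on one connected component of $F^1$. Since $\Hom(\cO(i),\cO(i+1))\neq0$, this component $F$ is the same for all $i$. The $\cO(i)$ generate $D^b(X_A)$ under shifts, cones and direct summands. Hence $\Phi$ takes values in $D^b(F)$, and $F$ is the required Fano host.
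\hfill$\square$

\begin{remark}
By \cite{KL}, a Fano host of a variety of dimension $d>0$ with $h^{d,0}\neq0$ has dimension at least $d+2$. So the smallest dimension of a Fano host of $X_A$ lies between $6$ and $89$.
\end{remark}

\section{Further examples}

We record two more classes of Fano visitors which come from the construction.

\begin{example}\label{surface}
Let $A$ be admissible and put $\Sigma=Y_A^{\geq2}\subset\PP^5$. Then $\eta:=K_{\Sigma}\otimes\cO(-3)$ is a $2$-torsion line bundle. The associated \'etale double cover $\widetilde\Sigma$ is the double EPW surface (see \cite{DK2}). It has a Fano host of dimension $85$.

\begin{proof}
Take $\epsilon=0$. A quadratic form in $6$ variables has a $4$-dimensional isotropic subspace exactly when its corank is at least $2$. So $W^0$ lies over $\Sigma\subset B^{\circ}$. On $\Sigma$ the kernel of $Q$ is a vector bundle $N$ of rank $2$, the line bundle $L$ is trivial, and $a=\det S^{\vee}$ is the hyperplane class. Since $W^0$ is reduced, it is the bundle of isotropic planes in the nondegenerate quadratic bundle $\cV/N$ of rank $4$. Thus it is a smooth $\PP^1$-fibration over the \'etale double cover of $\Sigma$ defined by the $2$-torsion line bundle
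\[
 \det(\cV/N)=-3a-\det N.
\]
By Proposition \ref{regular} (2), the normal bundle of $\Sigma$ in $\PP^5$ is $\Sym^2N^{\vee}$. Hence
\[
 K_{\Sigma}=-6a-3\det N=3a+3\det(\cV/N),
\]
which shows that $\det(\cV/N)\cong\eta$. Pull-back embeds $D^b(\widetilde\Sigma)$ into $D^b(W^0)$. We conclude by \eqref{chain} and the last paragraph of the proof of Theorem \ref{main}.
\end{proof}
\end{example}

\begin{example}
Let $X$ be a smooth projective hyperk\"ahler fourfold birational to a smooth double EPW sextic $X_A$. Both are of $K3^{[2]}$-type, and birational projective hyperk\"ahler manifolds of $K3^{[n]}$-type have equivalent derived categories by \cite{MSYZ}. So the variety $F$ of Theorem \ref{main} is also a Fano host of $X$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar}
A.~Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem{BFR}
P.~Belmans, L.~Fu and T.~Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. London Math. Soc. \textbf{125} (2022).

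\bibitem{DK1}
O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem{DK2}
O.~Debarre and A.~Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020).

\bibitem{EPW}
D.~Eisenbud, S.~Popescu and C.~Walter, \emph{Lagrangian subbundles and codimension $3$ subcanonical subschemes}, Duke Math. J. \textbf{107} (2001).

\bibitem{FK}
A.~Fonarev and A.~Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. London Math. Soc. \textbf{97} (2018).

\bibitem{IKKR}
A.~Iliev, G.~Kapustka, M.~Kapustka and K.~Ranestad, \emph{EPW cubes}, J. Reine Angew. Math. \textbf{748} (2019).

\bibitem{IM}
A.~Iliev and L.~Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem{Ji}
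Q.~Jiang, \emph{Derived categories of Quot schemes of locally free quotients, I}, preprint, 2021.

\bibitem{KKLL}
Y.-H.~Kiem, I.-K.~Kim, H.~Lee and K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. \textbf{311} (2017), 649--661.

\bibitem{KL}
Y.-H.~Kiem and K.-S.~Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem{Kl}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{Ko}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem{Ku}
A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. \textbf{83} (2019).

\bibitem{LM}
K.-S.~Lee and H.-B.~Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

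\bibitem{MSYZ}
D.~Maulik, J.~Shen, Q.~Yin and R.~Zhang, \emph{The D-equivalence conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, Invent. Math. (2025).

\bibitem{Na}
M.~S.~Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. \textbf{122} (2017).

\bibitem{OG1}
K.~G.~O'Grady, \emph{Irreducible symplectic $4$-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006).

\bibitem{OG2}
K.~G.~O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013).

\bibitem{Or}
D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem{To}
Y.~Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.

\end{thebibliography}

\end{document}
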